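\documentclass[a4paper,11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}
\newcommand{\what}{\widehat}
\newcommand{\g}{\gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\tr}{{\rm tr}\,}
\def\d{\partial}
\def\div{{\rm div}\,}

\allowdisplaybreaks

\title{\textsc{\Large{\textbf{The fast rotation limit for capillary fluids \\ by an averaging argument}}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

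\maketitle

\subsubsection*{Abstract}
{\small We give a short proof of Fanelli's theorems on the low Mach and low Rossby number limit of the
Navier-Stokes-Korteweg system in an infinite slab, for weak solutions and ill-prepared data.
Constant capillarity and all the rates of vanishing capillarity are treated together, and the strong local convergence
is included. The known proof uses the RAGE theorem and an extension of it to families of operators and scalar products.
We replace both by one inequality. It is obtained from a Fourier transform in time, as in the averaging lemmas of kinetic
theory, and from the fact that the frequencies which resonate with a given one fill finitely many thin annuli.}

\paragraph*{2020 Mathematics Subject Classification:}{\small 35Q35 (primary); 35B25, 35B40, 76U05 (secondary).}

\paragraph*{Keywords:}{\small Navier-Stokes-Korteweg system; Coriolis force; ill-prepared data; quasi-geostrophic equation;
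averaging lemma.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{s:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A viscous compressible fluid with surface tension, rotating rapidly about the axis $e^3=(0,0,1)$, is modelled by the
rescaled Navier-Stokes-Korteweg system
\begin{equation} \label{eq:NSK}
\begin{cases}
\d_t\rho+\div(\rho u)\,=\,0 \\[1ex]
\d_t(\rho u)+\div(\rho u\otimes u)+\dfrac{1}{\veps^2}\nabla P(\rho)+\dfrac{1}{\veps}\,e^3\times\rho u
-\nu\,\div(\rho Du)-\dfrac{\kappa}{\veps^2}\,\rho\nabla\Delta\rho\,=\,0\,.
\end{cases}
\end{equation}
The unknowns are the density $\rho\geq0$ and the velocity $u\in\R^3$. The pressure is $P(\rho)=\rho^\g/\g$ with $1<\g\leq2$,
the viscosity $\nu>0$ is fixed, and $Du$ is the symmetric part of $\nabla u$. The Mach and Rossby numbers are both equal to
$\veps\in\,]0,1]$, and the capillarity coefficient is
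$$
\kappa\,=\,\veps^{2\alpha}\,,\qquad 0\leq\alpha\leq1\,.
$$
The fluid fills the slab $\R^2\times\,]0,1[\,$, and the question is what happens when $\veps\to0$. For ill-prepared data
the solutions carry waves of amplitude $O(1)$ and time frequency $O(1/\veps)$, so that their time derivatives
are not uniformly bounded.

For the barotropic Navier-Stokes equations, this problem was solved by Feireisl, Gallagher and Novotn\'y \cite{F-G-N}.
They projected the solution onto the kernel of the wave operator and onto its orthogonal complement. The first part is compact
by the Ascoli-Arzel\`a theorem, and the second one decays locally by the RAGE theorem. The limit obeys a two-dimensional
quasi-geostrophic equation. In the related inviscid limit, still without capillarity, Feireisl and Novotn\'y \cite{F-N}
used $L^1$-$L^\infty$ dispersive estimates instead.

System \eqref{eq:NSK} was treated by Fanelli \cite{F}, for the weak solutions of Bresch, Desjardins and Lin \cite{B-D-L}.
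His proof has three cases. For $\alpha=1$ it follows \cite{F-G-N}. For $\alpha=0$ the RAGE theorem is applied after a change of
scalar product. For $0<\alpha<1$ the operator, its kernel and the scalar product all move with $\veps$; this case requires new
versions of the Wiener and RAGE theorems, an expansion of the projectors, and a study of the convergence of spectral measures.
The later paper \cite{F_var} uses compensated compactness, for a variable axis and a modified pressure law. That method gives
weak convergence only, and for a constant axis \cite{F_var} refers back to \cite{F}. The RAGE theorem is also the tool for
ill-prepared data in the recent non-isentropic study \cite{Y-S-L}.

\medbreak
In this paper we prove the two main theorems of \cite{F} by a single elementary argument. The hypotheses are the same, and so are
the conclusions, apart from two misprinted signs (see Remark \ref{r:signs}).

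The idea is to control the \emph{high time frequencies of the whole solution}, without separating slow and fast components.
Write the equations as $\d_tU+\veps^{-1}\mc A_\kappa U=G$, and take the Fourier transform in $(t,x)$, with dual variables $(\tau,\xi)$.
Let $|\tau|>R$, with $R$ large. If $\tau$ is at distance at least $R$ from all the eigenfrequencies of
$\veps^{-1}\mc A_\kappa$ at $\xi$, we invert a $4\times4$ matrix and find that $\what U$ is small. Otherwise $\tau$ is close to an
eigenfrequency, which cannot be the zero one because $|\tau|>R$. This confines a bounded $\xi$ to a set of measure $O(\veps R)$, whose
contribution is locally small by the Cauchy-Schwarz inequality. The constants are uniform for $\kappa\in[0,1]$, so the dependence
of $\kappa$ on $\veps$ costs nothing. No projector onto the kernel, no propagator and no spectral measure is needed.

This splitting is borrowed from the averaging lemmas of Golse, Lions, Perthame and Sentis \cite{G-L-P-S}, with $\xi$ in the role of
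the kinetic velocity. Proving compactness through the Fourier transform in time is a classical device of J.-L. Lions \cite{L}.
In low Mach number limits, time frequency analysis was used by M\'etivier and Schochet \cite{M-S}, and bounds on spectral measures
related to Kato's smoothing theory \cite{K} were used for instance in \cite{F-K-K-S}. The symmetrizer and the dispersion relation
below are those of \cite{F}, and the final choice of test functions is that of \cite{F-G-N} and \cite{F}.
What we add is the uniform estimate of Proposition \ref{p:average}, and the observation that it gives all the compactness in time
which the problem requires. The proof uses no result from these works.

\medbreak
Section \ref{s:result} contains the assumptions and the statements. In Section \ref{s:bounds} we derive the uniform bounds,
the wave system and the constraints on the limit. Section \ref{s:limit} contains the averaging estimate and the end of the proof.
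The appendix, which the proof does not use, derives for smooth solutions the entropy inequality that is part of the definition
of weak solution.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hypotheses and main results} \label{s:result}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The framework described in this section is that of \cite[Section 2]{F}.

\subsection{Setting and initial data} \label{ss:hyp}

We write $x=(x^h,x^3)$ and $u=(u^h,u^3)$. An index $h$ marks differential operators in $x^h\in\R^2$, and
$\nabla_h^\perp=(-\d_2,\d_1)$. The boundary conditions on the slab are complete slip for $u$ and the Neumann condition for $\rho$.
As in \cite{F}, they are expressed by reflection: the equations are posed on
$$
\Omega\,=\,\R^2\times(\R/2\Z)\,,
$$
and, for both data and solutions, $\rho$ and $u^h$ are even in $x^3$, while $u^3$ is odd.
A time $T>0$ is fixed, and $L^p_T(Y)$ stands for $L^p([0,T];Y)$.

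The initial data are $(\rho_{0,\veps},u_{0,\veps})$, where $\rho_{0,\veps}=1+\veps\,r_{0,\veps}$ and
\begin{equation} \label{eq:data}
(r_{0,\veps})_\veps\ \mbox{ is bounded in }H^1\cap L^\infty\,,\qquad
r_{0,\veps}\rightharpoonup r_0\ \mbox{ in }H^1\,,\qquad u_{0,\veps}\rightharpoonup u_0\ \mbox{ in }L^2\,.
\end{equation}
We set $\omega_0^3=\d_1u_0^2-\d_2u_0^1$ and
\begin{equation} \label{eq:q_0}
q_0\,:=\,\int_0^1\bigl(r_0-\omega_0^3\bigr)\,dx^3\ \in\ H^{-1}(\R^2)\,.
\end{equation}

\subsection{Weak solutions} \label{ss:weak}

Let $h$ be defined by $h''(\rho)=\rho^{\g-2}$ and $h(1)=h'(1)=0$. The energy and the Bresch-Desjardins (BD) entropy are
$$
E_\veps[\rho,u]=\int_\Omega\Bigl(\frac{h(\rho)}{\veps^2}+\frac12\,\rho|u|^2+\frac{\kappa}{2\veps^2}|\nabla\rho|^2\Bigr)dx\,,
\qquad F[\rho]=2\nu^2\int_\Omega|\nabla\sqrt\rho|^2\,dx\,.
$$
The velocity is not determined in the vacuum, so every term is read through the two fields
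$$
v\,=\,\sqrt\rho\,u\qquad\mbox{and}\qquad S\,=\,\sqrt\rho\,Du\,.
$$
As in \cite[Subsection 3.2]{F}, the notation $\sqrt\rho\,Du$ is understood through the Leibniz rule
\begin{equation} \label{eq:leibniz}
D(\rho v)\,=\,\rho\,S+\frac34\bigl(v\otimes\nabla\rho+\nabla\rho\otimes v\bigr)\qquad\mbox{in }\mc D'\,.
\end{equation}
The following is \cite[Definition 2.2]{F}, written in terms of $v$ and $S$. The momentum equation is formally tested against $\rho\psi$.

\begin{defin} \label{d:weak}
Let $E_\veps[\rho_0,u_0]+F[\rho_0]\leq K_0$. A \emph{weak solution} of \eqref{eq:NSK} with datum $(\rho_0,u_0)$ is a pair $(\rho,u)$
with the following properties.
\begin{itemize}
\item[(i)] $\rho\geq0$ and $\rho-1\in L^\infty_T(L^\g)$; moreover $\nabla\rho,\nabla\sqrt\rho,v\in L^\infty_T(L^2)$ and
$\nabla^2\rho,S\in L^2_T(L^2)$.
\item[(ii)] For all scalar $\phi$ and vector-valued $\psi$ in $\mc D([0,T[\,\times\Omega)$,
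\begin{align}
\int_\Omega\rho_0\,\phi(0)\,&=\,-\int_0^T\!\!\int_\Omega\bigl(\rho\,\d_t\phi+\sqrt\rho\,v\cdot\nabla\phi\bigr)\,, \label{eq:mass} \\
\int_\Omega\rho_0^2u_0\cdot\psi(0)\,&=\,\int_0^T\!\!\int_\Omega\Bigl(-\rho^{3/2}v\cdot\d_t\psi-\rho\,v\otimes v:\nabla\psi
+\rho\,(v\cdot\psi)\,\tr S \label{eq:mom} \\
&\qquad\qquad-\frac{\rho^{\g+1}}{(\g+1)\veps^2}\,\div\psi+\frac1\veps\,(e^3\times\rho^{3/2}v)\cdot\psi
+\nu\rho^{3/2}S:\nabla\psi \nonumber \\
&\qquad\qquad+\nu\sqrt\rho\,(S\nabla\rho)\cdot\psi+\frac{\kappa}{\veps^2}\,\Delta\rho\;\div(\rho^2\psi)\Bigr)\,. \nonumber
\end{align}
\item[(iii)] For almost every $t\in\,]0,T[\,$, with $C$ depending only on $K_0$ and $\nu$,
\begin{align}
E_\veps[\rho,u](t)+\nu\int_0^t\!\!\int_\Omega|S|^2\,&\leq\,E_\veps[\rho_0,u_0]\,, \label{est:E} \\
F[\rho](t)+\frac{\nu}{\veps^2}\int_0^t\!\!\int_\Omega\Bigl(P'(\rho)|\nabla\sqrt\rho|^2+\kappa|\nabla^2\rho|^2\Bigr)\,&\leq\,C\,(1+T)\,.
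\label{est:F}
\end{align}
\end{itemize}
\end{defin}

By \eqref{eq:data}, for small $\veps$ we have $1/2\leq\rho_{0,\veps}\leq2$, and $K_0$ can be chosen independent of $\veps$.
Only such $\veps$ are considered. The theorems concern any given family of weak solutions; for existence we refer to
\cite{B-D-L} and \cite{F}.

\subsection{The convergence theorems} \label{ss:results}

In both statements, $(\rho_\veps,u_\veps)_\veps$ is a family of weak solutions with the symmetries and the data of
Subsection \ref{ss:hyp}, and $r_\veps:=(\rho_\veps-1)/\veps$. Weak convergence in $L^\infty_T$ means weak-$*$ convergence.
We begin with vanishing capillarity.

\begin{thm} \label{th:van}
Let $0<\alpha\leq1$ and $\g=2$. Along a subsequence,
\begin{itemize}
\item[(a)] $r_\veps\rightharpoonup r$ in $L^\infty_T(L^2)\cap L^2_T(H^1)$;
\item[(b)] $\sqrt{\rho_\veps}\,u_\veps\rightharpoonup u$ in $L^\infty_T(L^2)$ and $\sqrt{\rho_\veps}\,Du_\veps\rightharpoonup Du$ in $L^2_T(L^2)$;
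\item[(c)] $r_\veps\to r$ and $\rho_\veps^{3/2}u_\veps\to u$ strongly in $L^2_T(L^2_{loc}(\Omega))$.
\end{itemize}
The limit does not depend on $x^3$, it satisfies $u=(\nabla_h^\perp r,0)$, and $r$ is a weak solution of
\begin{equation} \label{eq:qg_1}
\d_t(r-\Delta_hr)-\nabla_h^\perp r\cdot\nabla_h\Delta_hr+\frac\nu2\,\Delta_h^2r\,=\,0\,,\qquad
r_{|t=0}=(\Id-\Delta_h)^{-1}q_0\in H^1(\R^2)\,.
\end{equation}
\end{thm}

When the capillarity is constant, it survives in the limit.

\begin{thm} \label{th:const}
Let $\alpha=0$ and $1<\g\leq2$. Along a subsequence, $r_\veps\rightharpoonup r$ in $L^\infty_T(H^1)\cap L^2_T(H^2)$, and
(b) and (c) hold. The limit does not depend on $x^3$, it satisfies $u=\bigl(\nabla_h^\perp(\Id-\Delta_h)r,0\bigr)$, and $r$ is a weak
solution of
\begin{equation} \label{eq:qg_0}
\d_t(r-\Delta_hr+\Delta_h^2r)+\nabla_h^\perp(\Id-\Delta_h)r\cdot\nabla_h\Delta_h^2r+\frac\nu2\,\Delta_h^2(\Id-\Delta_h)r\,=\,0\,,
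\end{equation}
with $r_{|t=0}=(\Id-\Delta_h+\Delta_h^2)^{-1}q_0\in H^3(\R^2)$.
\end{thm}

The non-linear terms in \eqref{eq:qg_1} and \eqref{eq:qg_0} are read in divergence form.

\begin{rem} \label{r:signs}
These are Theorems 2.4 and 2.6 of \cite{F}. In the arXiv text of that paper, the non-linear term of \eqref{eq:qg_1} and the vorticity
in \eqref{eq:q_0} are printed with a plus sign. Both are misprints: the limiting integral identity obtained there is
our \eqref{eq:limit}, and it yields the signs given here. As a check on the second sign, let $\alpha>0$ and take balanced data,
$r_0=r_0(x^h)$ and $u_0=(\nabla_h^\perp r_0,0)$. Then \eqref{eq:q_0} gives $r_{|t=0}=r_0$, as it should.
\end{rem}

The two theorems are proved together. We put $\kappa_0:=\lim_{\veps\to0}\kappa$, which is $0$ if $\alpha>0$ and $1$ if $\alpha=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniform bounds and first consequences} \label{s:bounds}
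%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Fourier variable on $\Omega$ is $\xi=(\xi^h,k)\in\R^2\times\pi\Z$, and $d\xi$ is the product of the Lebesgue and counting measures.
For $M\geq1$, let $\Pi_M$ be the Fourier multiplier by the indicator function of $\{|\xi|\leq M\}$.
We shall use the Sobolev embeddings $H^1\subset L^6$, $L^{3/2}\subset H^{-1/2}$ and $L^1\subset H^{-2}$, and Agmon's inequality
$\|f\|^2_{L^\infty}\leq C\|f\|_{H^1}\|f\|_{H^2}$.

\subsection{Uniform bounds} \label{ss:unif}

\begin{lemma} \label{l:bounds}
Under the hypotheses of either theorem,
\begin{gather}
v_\veps,\ r_\veps,\ \sqrt\kappa\,\nabla r_\veps\ \mbox{ are bounded in }L^\infty_T(L^2)\,, \label{est:inf} \\
S_\veps,\ \nabla r_\veps,\ \sqrt\kappa\,\nabla^2r_\veps\ \mbox{ are bounded in }L^2_T(L^2)\,, \label{est:two} \\
\rho_\veps^a-1\,\longrightarrow\,0\ \mbox{ in }L^2_T(L^\infty)\qquad\mbox{for }\ 0<a\leq3/2\,, \label{est:rho} \\
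\bigl\|(\Id-\Pi_M)(r_\veps,\rho_\veps v_\veps)\bigr\|_{L^2_T(L^2)}\,\leq\,C\,M^{-1/2}\,. \label{est:tail}
\end{gather}
\end{lemma}

\begin{proof}
The bounds on $v_\veps$, $S_\veps$, $\sqrt\kappa\,\nabla r_\veps$ and $\sqrt\kappa\,\nabla^2r_\veps$ are contained in
\eqref{est:E}-\eqref{est:F}. If $\g=2$, so are those on $r_\veps$ and $\nabla r_\veps$, because $h(\rho)=(\rho-1)^2/2$ and
$P'(\rho)|\nabla\sqrt\rho|^2=|\nabla\rho|^2/4$. If $\alpha=0$, then $\kappa=1$ and only $r_\veps$ remains to be bounded.
By convexity, $h(\rho)\geq c\min\{|\rho-1|^2,|\rho-1|\}$, so $r_\veps$ is bounded in $L^\infty_T(L^1+L^2)$. This controls $\Pi_1r_\veps$
in $L^\infty_T(L^2)$, and $\nabla r_\veps$ controls $(\Id-\Pi_1)r_\veps$.

Since $\veps\leq\sqrt\kappa$, the function $\rho_\veps-1=\veps r_\veps$ is bounded in $L^\infty_T(H^1)\cap L^2_T(H^2)$. It is also
$O(\veps)$ in $L^2_T(H^1)$. The inequalities of Agmon and H\"older give
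$$
\int_0^T\|\rho_\veps-1\|_{L^\infty}^3\,\leq\,C\Bigl(\int_0^T\|\rho_\veps-1\|_{H^1}^6\Bigr)^{1/4}
\Bigl(\int_0^T\|\rho_\veps-1\|_{H^2}^2\Bigr)^{3/4}\,\leq\,C\sqrt\veps\,,
$$
and \eqref{est:rho} follows from $|\rho^a-1|\leq C\bigl(|\rho-1|+|\rho-1|^{3/2}\bigr)$.

For $r_\veps$, estimate \eqref{est:tail} follows from \eqref{est:two}. Next, $\rho_\veps v_\veps\in L^2_T(L^2)$ by \eqref{est:inf} and
\eqref{est:rho}, and \eqref{eq:leibniz} gives
\begin{equation} \label{est:D}
|D(\rho_\veps v_\veps)-S_\veps|\,\leq\,|\rho_\veps-1|\,|S_\veps|+\frac32\,|v_\veps|\,|\nabla\rho_\veps|\,.
\end{equation}
The right-hand side is bounded in $L^2_T(L^{3/2})$, since $\rho_\veps-1$ is bounded in $L^\infty_T(L^6)$ and $\nabla\rho_\veps$ in
$L^2_T(L^6)$. Hence $D(\rho_\veps v_\veps)$ is bounded in $L^2_T(H^{-1/2})$. We conclude by the identity
\begin{equation} \label{eq:korn}
2\,|\what{Dw}(\xi)|^2\,=\,|\xi|^2\,|\what w(\xi)|^2+|\xi\cdot\what w(\xi)|^2\,,
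\end{equation}
valid for every vector field $w\in L^2$.
\end{proof}

\subsection{The wave system} \label{ss:waves}

We take as unknown the quantity which is differentiated in time in \eqref{eq:mom}:
$$
W_\veps:=\rho_\veps^{3/2}v_\veps=\rho_\veps^2u_\veps\,,\qquad U_\veps:=(r_\veps,W_\veps)\,.
$$
By \eqref{est:inf} and \eqref{est:rho},
\begin{equation} \label{est:close}
W_\veps-v_\veps\longrightarrow0\quad\mbox{ and }\quad\rho_\veps v_\veps-v_\veps\longrightarrow0\qquad\mbox{in }L^2_T(L^2)\,.
\end{equation}
Insert $\sqrt{\rho_\veps}\,v_\veps=W_\veps-\veps\sqrt{\rho_\veps}\,r_\veps v_\veps$ in \eqref{eq:mass}. In the last term of \eqref{eq:mom}, use
$\rho_\veps^2=1+\veps(\rho_\veps+1)r_\veps$. We obtain
\begin{equation} \label{eq:waves}
\begin{cases}
\d_tr_\veps+\veps^{-1}\div W_\veps\,=\,\div g_\veps \\[1ex]
\d_tW_\veps+\veps^{-1}\bigl(e^3\times W_\veps+\nabla(\Id-\kappa\Delta)r_\veps\bigr)\,=\,\div\Sigma_\veps+f_\veps+\nabla p_\veps\,,
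\end{cases}
\end{equation}
in the weak sense and with initial datum $(r_{0,\veps},\rho_{0,\veps}^2u_{0,\veps})$, where
\begin{align*}
g_\veps\,&=\,\sqrt{\rho_\veps}\,r_\veps v_\veps\,,\qquad\qquad
\Sigma_\veps\,=\,\nu\rho_\veps^{3/2}S_\veps-\rho_\veps\,v_\veps\otimes v_\veps\,, \\
f_\veps\,&=\,-\rho_\veps v_\veps\,\tr S_\veps-\nu\sqrt{\rho_\veps}\,S_\veps\nabla\rho_\veps
-2\kappa\,\rho_\veps\,\Delta r_\veps\nabla r_\veps\,, \\
p_\veps\,&=\,\kappa\,(\rho_\veps+1)\,r_\veps\Delta r_\veps
-\frac{1}{\veps^2}\Bigl(\frac{\rho_\veps^{\g+1}-1}{\g+1}-(\rho_\veps-1)\Bigr)\,.
\end{align*}

\begin{lemma} \label{l:source}
The families $g_\veps$, $\Sigma_\veps$, $f_\veps$ and $p_\veps$ are bounded in $L^1_T(L^1+L^2)$. Up to errors tending to $0$ in this space,
$$
g_\veps\simeq r_\veps v_\veps\,,\qquad\Sigma_\veps\simeq\nu S_\veps-v_\veps\otimes v_\veps\,,\qquad
f_\veps\simeq-v_\veps\,\tr S_\veps-2\kappa_0\,\Delta r_\veps\nabla r_\veps\,.
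$$
In particular, the right-hand side of \eqref{eq:waves} is bounded in $L^1_T(H^{-3})$.
\end{lemma}

\begin{proof}
By Taylor's formula and $\g\leq2$, the last term of $p_\veps$ is at most $(1+\rho_\veps)r_\veps^2$ in absolute value, so it is bounded in
$L^1_T(L^1)$. Every other term is a power $\rho_\veps^a$, with $0\leq a\leq3/2$, times a function bounded in $L^2_T(L^1+L^2)$.
Indeed, this function is either $S_\veps$, or the product of a factor bounded in $L^\infty_T(L^2)$ and a factor bounded in $L^2_T(L^2)$.
By \eqref{est:rho}, these terms are bounded in $L^1_T(L^1+L^2)$, and $\rho_\veps^a$ may be replaced by $1$.
Finally, by \eqref{est:two}, in $L^1_T(L^1)$ we have $S_\veps\nabla\rho_\veps=O(\veps)$ and
$\kappa\,\Delta r_\veps\nabla r_\veps=O(\sqrt\kappa)$.
\end{proof}

\subsection{Constraints on the limit} \label{ss:constraint}

By \eqref{est:inf}-\eqref{est:two}, we can fix a subsequence along which $r_\veps$ converges weakly to some $r$, in the spaces named in
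the theorems, $v_\veps\rightharpoonup u$ in $L^\infty_T(L^2)$, and $S_\veps$ converges weakly in $L^2_T(L^2)$.
By \eqref{est:close}, $U_\veps\rightharpoonup U:=(r,u)$ in $L^2_T(L^2)$.

\begin{prop} \label{p:constraint}
The weak limit of $S_\veps$ is $Du$. The functions $r$ and $u$ do not depend on $x^3$, and
$$
u=(\nabla_h^\perp X,0)\,,\qquad\mbox{where}\qquad X:=(\Id-\kappa_0\Delta_h)r\in L^2_T\bigl(H^2(\R^2)\bigr)\,.
$$
\end{prop}

\begin{proof}
The right-hand side of \eqref{est:D} equals $\veps\bigl(|r_\veps||S_\veps|+\frac32|v_\veps||\nabla r_\veps|\bigr)$, which tends to $0$ in
$L^2_T(L^1)$. With \eqref{est:close}, this proves the first assertion. Then $u\in L^2_T(H^1)$ by \eqref{eq:korn}.

Multiplying \eqref{eq:waves} by $\veps$ and using Lemma \ref{l:source}, we find in the limit
$$
\div u=0\,,\qquad e^3\times u+\nabla(\Id-\kappa_0\Delta)r=0\,.
$$
The third component of the second equation gives $\d_3r=0$, since $\Id-\kappa_0\Delta$ is injective on $L^2$. The first two give
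$u^h=\nabla_h^\perp X$. Hence $\d_3u^3=\div u=0$, and $u^3=0$ because it is odd in $x^3$. Lastly, $X\in L^2_T(L^2)$ and
$\nabla_hX\in L^2_T(H^1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The singular limit for $0\leq\alpha\leq1$} \label{s:limit}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to prove the strong convergence (c) and to identify the limit equation.

\subsection{Analysis of the fast waves} \label{ss:fast}

In this subsection $\kappa\in[0,1]$ and $\veps>0$ are unrelated parameters, and no constant depends on them. The singular part of
\eqref{eq:waves} is the operator
$$
\mc A_\kappa(r,W)\,:=\,\bigl(\div W\,,\ e^3\times W+\nabla(\Id-\kappa\Delta)r\bigr)\,.
$$

\subsubsection{The resonant set}

Put $m=1+\kappa|\xi|^2$, $b=\sqrt m\,\xi$ and $\Lambda={\rm diag}(\sqrt m,1,1,1)$. The symbol of $\mc A_\kappa$ is
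$i\,\Lambda^{-1}H\Lambda$, where $H=H_\kappa(\xi)$ is the Hermitian matrix
$$
H=\begin{pmatrix}0&b_1&b_2&b_3\\ b_1&0&i&0\\ b_2&-i&0&0\\ b_3&0&0&0\end{pmatrix},
\qquad\det(\lambda-H)\,=\,\lambda^4-\bigl(1+m|\xi|^2\bigr)\lambda^2+m\,k^2\,.
$$

\begin{lemma} \label{l:resonant}
Let $M\geq1$, $\mu\in\R$ and $\delta>0$. The set of the $\xi$ such that $|\xi|\leq M$ and $H_\kappa(\xi)$ has a \emph{non-zero} eigenvalue in
$\,]\mu-\delta,\mu+\delta[\,$ has measure at most $C_M\,\delta$, where $C_M$ depends only on $M$.
\end{lemma}

\begin{proof}
Write $s=|\xi|^2$. For $\lambda\neq0$, dividing the characteristic equation by $m\lambda^2$ gives
\begin{equation} \label{eq:disp}
s\,=\,\frac{\lambda^2-1}{m}+\frac{k^2}{\lambda^2}\,.
\end{equation}
In particular, $\lambda^2\leq1+ms$ and $k^2/\lambda^2\leq1+s$.

Take two points $\xi,\xi'$ of the set with the same $k$, and corresponding eigenvalues $\lambda,\lambda'$. Since
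$m-m'=\kappa(s-s')$, subtracting the two relations \eqref{eq:disp} yields
$$
(s-s')\Bigl(1+\frac{\kappa\,(\lambda^2-1)}{m\,m'}\Bigr)\,=\,(\lambda^2-\lambda'^2)\Bigl(\frac1{m'}-\frac{k^2}{\lambda^2\lambda'^2}\Bigr)\,.
$$
The second factor on the left is at least $1/2$. Indeed, if $k=0$ then $\lambda^2\geq1$, while if $k\neq0$ then
$\kappa/m\leq1/s\leq\pi^{-2}$. The right-hand side is at most $C_M|\lambda-\lambda'|\leq2C_M\delta$ in absolute value, because
$k^2/(\lambda\lambda')^2$ vanishes for $k=0$ and does not exceed $(1+M^2)^2/k^2$ otherwise.

So, for fixed $k$, the quantity $|\xi^h|^2$ stays in an interval of length $O(\delta)$; that is, $\xi^h$ stays in an annulus of
area $O(\delta)$. Only finitely many $k$ satisfy $|k|\leq M$.
\end{proof}

\subsubsection{An averaging estimate}

From now on a hat denotes the Fourier transform in $(t,x)\in\R\times\Omega$. Let $\Pi_{M,R}$ be the Fourier multiplier by the
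indicator function of $\{|\xi|\leq M\,,\ |\tau|\leq R\}$.

\begin{prop} \label{p:average}
Let $V\in L^2(\R\times\Omega)$ and $G\in L^1(\R;H^{-3})$ satisfy $\d_tV+\veps^{-1}\mc A_\kappa V=G$. Then, for all $M\geq1$, $R>0$ and
compact $K\subset\Omega$,
$$
\bigl\|(\Pi_M-\Pi_{M,R})V\bigr\|_{L^2(\R\times K)}\,\leq\,C_{M,K}\Bigl(R^{-1/2}\,\|G\|_{L^1(\R;H^{-3})}
+(\veps R)^{1/2}\,\|V\|_{L^2(\R\times\Omega)}\Bigr)\,.
$$
\end{prop}

\begin{proof}
Let $\lambda_1(\xi),\dots,\lambda_4(\xi)$ be the eigenvalues of $H_\kappa(\xi)$, and set
$$
d(\tau,\xi):=\min_j\bigl|\tau+\veps^{-1}\lambda_j(\xi)\bigr|\,,\qquad\Gamma(\xi):=\int_\R|\mc F_xG(t,\xi)|\,dt\,,
$$
where $\mc F_x$ is the Fourier transform in $x$. By Minkowski's inequality,
$\|\Gamma\|_{L^2(|\xi|\leq M)}\leq C_M\|G\|_{L^1(\R;H^{-3})}$. The equation reads $i(\tau+\veps^{-1}H)\Lambda\what V=\Lambda\what G$.
As $H$ is Hermitian,
\begin{equation} \label{est:resolvent}
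d(\tau,\xi)\,|\what V(\tau,\xi)|\,\leq\,C_M\,\Gamma(\xi)\qquad\mbox{for almost all }(\tau,\xi)\mbox{ with }|\xi|\leq M\,.
\end{equation}
Write $(\Pi_M-\Pi_{M,R})V=V_1+V_2$, where $\what V_1$ and $\what V_2$ are the restrictions of $\what V$ to the parts of
$\{|\xi|\leq M\,,\ |\tau|>R\}$ on which $d\geq R$ and $d<R$ respectively.

For every $\xi$ we have $\int_{\{d\geq R\}}d(\tau,\xi)^{-2}\,d\tau\leq8/R$, each of the four eigenvalues contributing at most $2/R$.
So Plancherel's theorem and \eqref{est:resolvent} give
$$
\|V_1\|^2_{L^2(\R\times\Omega)}\,\leq\,C_M\,R^{-1}\,\|G\|^2_{L^1(\R;H^{-3})}\,.
$$

Next, for $|\tau|>R$ let $Z_\tau:=\{\xi\,:\,|\xi|\leq M\,,\ d(\tau,\xi)<R\}$. If $\xi\in Z_\tau$, some eigenvalue satisfies
$|\lambda_j(\xi)+\veps\tau|<\veps R$, and it is not zero because $|\tau|>R$. By Lemma \ref{l:resonant}, $Z_\tau$ has measure at most
$C_M\,\veps R$. For each $x$, Plancherel's theorem in time and the Cauchy-Schwarz inequality in $\xi$ then give
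$$
\int_\R|V_2(t,x)|^2\,dt\,=\,c\int_{|\tau|>R}\Bigl|\int_{Z_\tau}e^{ix\cdot\xi}\,\what V(\tau,\xi)\,d\xi\Bigr|^2d\tau
\,\leq\,C_M\,\veps R\,\|V\|^2_{L^2(\R\times\Omega)}\,.
$$
Integrating over $x\in K$ ends the proof.
\end{proof}

\subsection{Passing to the limit} \label{ss:passing}

We return to $\kappa=\veps^{2\alpha}$ and to the subsequence of Subsection \ref{ss:constraint}.

\subsubsection{Strong convergence}

\begin{prop} \label{p:strong}
In $L^2_T(L^2_{loc}(\Omega))$ one has $r_\veps\to r$, $v_\veps\to u$ and $\rho_\veps^{3/2}u_\veps=\rho_\veps v_\veps\to u$.
If $\alpha=0$, also $\nabla r_\veps\to\nabla r$ in that space.
\end{prop}

\begin{proof}
Fix $\chi\in\mc D(]0,T[)$ and a compact set $K$. Put $V_\veps=\chi U_\veps$ and $V=\chi U$, extended by $0$ in time, and decompose
$$
V_\veps-V\,=\,(\Id-\Pi_M)V_\veps+(\Pi_M-\Pi_{M,R})V_\veps+\Pi_{M,R}(V_\veps-V)-(\Id-\Pi_{M,R})V\,.
$$
The first term is controlled by \eqref{est:tail} and \eqref{est:close}. To the second one we apply Proposition \ref{p:average}:
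the source is $\chi'U_\veps$ plus $\chi$ times the right-hand side of \eqref{eq:waves}, so it is bounded in $L^1(\R;H^{-3})$ by
Lemma \ref{l:source}. The third term is the convolution of a fixed $L^2$ function with a sequence which tends weakly to $0$ in $L^2$.
It therefore tends to $0$ pointwise and boundedly, hence in $L^2([0,T]\times K)$. Altogether,
$$
\limsup_{\veps\to0}\|V_\veps-V\|_{L^2([0,T]\times K)}\,\leq\,C\,M^{-1/2}+C_{M,K}\,R^{-1/2}
+\|(\Id-\Pi_{M,R})V\|_{L^2(\R\times\Omega)}\,.
$$
Letting $R\to\infty$ and then $M\to\infty$ shows that the left-hand side is zero.

By \eqref{est:close}, $\chi\,(r_\veps,v_\veps)\to\chi\,(r,u)$ in $L^2([0,T]\times K)$. The cut-off $\chi$ can be removed, since
$(r_\veps,v_\veps)$ is bounded in $L^\infty_T(L^2)$. The convergence of $\rho_\veps v_\veps$ follows from \eqref{est:close} again.
If $\alpha=0$, that of $\nabla r_\veps$ follows by interpolation with the bound in $L^2_T(H^2)$.
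\end{proof}

\subsubsection{The limit system}

Let $\phi=\phi(t,x^h)\in\mc D([0,T[\,\times\R^2)$ and $\psi=(\nabla_h^\perp\phi,0)$. Test the two equations \eqref{eq:waves} against $\phi$ and
$\psi$, and add the results. The gradient terms disappear because $\div\psi=0$. The other two singular terms cancel because
$(e^3\times W_\veps)\cdot\psi=W_\veps\cdot\nabla\phi$. We are left with
$$
\int_0^T\!\!\int_\Omega\bigl(-r_\veps\d_t\phi-W_\veps\cdot\d_t\psi+g_\veps\cdot\nabla\phi+\Sigma_\veps:\nabla\psi-f_\veps\cdot\psi\bigr)
=\int_\Omega\bigl(r_{0,\veps}\,\phi(0)+\rho_{0,\veps}^2u_{0,\veps}\cdot\psi(0)\bigr)\,.
$$
By Proposition \ref{p:strong}, each quadratic term in Lemma \ref{l:source} has one factor converging strongly in $L^2_T(L^2_{loc})$, and the
other one converges weakly in $L^2_T(L^2)$. In particular, $v_\veps\,\tr S_\veps$ tends to $u\,\div u=0$. Therefore
\begin{multline} \label{eq:limit}
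\int_0^T\!\!\int_\Omega\bigl(-r\,\d_t\phi-u\cdot\d_t\psi+r\,u\cdot\nabla\phi+(\nu Du-u\otimes u):\nabla\psi
+2\kappa_0\,\Delta r\,\nabla r\cdot\psi\bigr) \\
=\,\int_\Omega\bigl(r_0\,\phi(0)+u_0\cdot\psi(0)\bigr)\,.
\end{multline}

By Proposition \ref{p:constraint}, the integrand on the left does not depend on $x^3$. Let $\omega:=\d_1u^2-\d_2u^1=\Delta_hX$, and recall that
$\kappa_0\Delta r=r-X$. For almost every $t$, integration by parts on $\R^2$ gives
\begin{gather*}
-\int u\cdot\d_t\psi=\int\omega\,\d_t\phi\,,\qquad-\int u\otimes u:\nabla\psi=\int\omega\,u\cdot\nabla\phi\,,\qquad
\int Du:\nabla\psi=\frac12\int\omega\,\Delta_h\phi\,, \\
\kappa_0\int\Delta r\,\nabla r\cdot\psi\,=\,-\int X\,\nabla r\cdot\psi\,=\,\int r\,\nabla X\cdot\psi\,=\,-\int r\,u\cdot\nabla\phi\,.
\end{gather*}
Introduce the potential vorticity $q:=r-\omega=(\Id-\Delta_h+\kappa_0\Delta_h^2)r$, which belongs to $L^2_T(L^2)\cap L^\infty_T(H^{-1})$.
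Since $r_0$ and $u_0^h$ are even in $x^3$, identity \eqref{eq:limit} becomes
$$
\int_0^T\!\!\int_{\R^2}\Bigl(-q\,\d_t\phi-q\,u^h\cdot\nabla_h\phi+\frac\nu2\,\Delta_hX\,\Delta_h\phi\Bigr)\,=\,\langle q_0,\phi(0)\rangle\,.
$$
This is the weak formulation of
$$
\d_tq+{\rm div}_h\bigl(q\,\nabla_h^\perp X\bigr)+\frac\nu2\,\Delta_h^2X\,=\,0\,,\qquad q_{|t=0}=q_0\,.
$$
Now ${\rm div}_h(X\,\nabla_h^\perp X)=0$. If $\kappa_0=0$, then $X=r$ and $q=X-\Delta_hr$, so we obtain \eqref{eq:qg_1}. If $\kappa_0=1$, then
$q=X+\Delta_h^2r$, and we obtain \eqref{eq:qg_0}.

Finally, $\d_tq\in L^1_T(H^{-3})$, so $q$ is weakly continuous in time with values in $H^{-1}(\R^2)$, and $q(0)=q_0$.
The operator $\Id-\Delta_h+\kappa_0\Delta_h^2$ is an isomorphism from $H^{1+2\kappa_0}(\R^2)$ onto $H^{-1}(\R^2)$, so $r$ takes the stated
initial value. Theorems \ref{th:van} and \ref{th:const} are proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
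\appendix
\section{Appendix -- The energy and BD entropy inequalities} \label{app:BD}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Inequalities \eqref{est:E} and \eqref{est:F} belong to Definition \ref{d:weak}, and the proof above needs nothing more.
In \cite{F} they are justified by a priori estimates. For completeness we give a short version of these estimates, which shows why the
constant in \eqref{est:F} does not depend on $\veps$. The effective velocity $z$ below comes from \cite{B-D-L}. The idea of integrating
a part of the Coriolis term by parts comes from \cite[Subsection 3.2]{F}.

\begin{prop} \label{p:BD}
Let $1<\g\leq2$ and $0\leq\alpha\leq1$. Every smooth solution of \eqref{eq:NSK} with $\rho>0$, tending rapidly to $(1,0)$ at infinity,
satisfies \eqref{est:E} and \eqref{est:F}.
\end{prop}

\begin{proof}
Put $r=(\rho-1)/\veps$, $\Theta=\veps^{-2}(h'(\rho)-\kappa\Delta\rho)$ and $D_t=\d_t+u\cdot\nabla$. The momentum equation reads
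$$
\rho D_tu+\rho\nabla\Theta+\veps^{-1}e^3\times\rho u\,=\,\nu\,\div(\rho Du)\,.
$$
By the mass equation, $\int\rho u\cdot\nabla\Theta=\frac{d}{dt}\int\bigl(\veps^{-2}h(\rho)+\frac\kappa2|\nabla r|^2\bigr)$. So multiplication by $u$
gives \eqref{est:E}.

The mass equation also gives $\rho D_t\d_i\log\rho=-\sum_j\d_j(\rho\,\d_iu^j)$. Hence $z:=u+\nu\nabla\log\rho$ satisfies
$$
\rho D_tz+\rho\nabla\Theta+\veps^{-1}e^3\times\rho u\,=\,\nu\,\div(\rho A)\,,\qquad A_{ij}:=\tfrac12(\d_ju^i-\d_iu^j)\,.
$$
Multiplying by $z$, we find
\begin{equation} \label{eq:BD}
\frac{d}{dt}E_\veps[\rho,z]+\nu\int_\Omega\bigl(\rho|A|^2+\rho^{\g-2}|\nabla r|^2+\kappa|\nabla^2r|^2\bigr)
\,=\,-\frac\nu\veps\int_\Omega(e^3\times u)\cdot\nabla\rho\,.
\end{equation}
Let $\beta(\rho)=\rho\,(1-\rho)_+$. Since $h''\geq1$ on $\,]0,1]$, we have $0\leq\beta\leq\sqrt{2\rho\,h(\rho)}$. Moreover
$0\leq1-\beta'\leq2\rho^{(\g-1)/2}$ for $\rho\neq1$. Write $\nabla\rho=\nabla\beta(\rho)+(1-\beta'(\rho))\nabla\rho$, and integrate the first piece by parts,
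noting that $|\div(e^3\times u)|\leq\sqrt2\,|A|$. The right-hand side of \eqref{eq:BD} is then at most
$$
2\nu\int_\Omega\Bigl(\sqrt\rho\,|A|\,\frac{\sqrt{h(\rho)}}{\veps}+\sqrt\rho\,|u|\;\rho^{\g/2-1}|\nabla r|\Bigr)
\,\leq\,\frac\nu2\int_\Omega\bigl(\rho|A|^2+\rho^{\g-2}|\nabla r|^2\bigr)+4\nu\,E_\veps[\rho,u]\,.
$$
The last integral is absorbed in the left-hand side of \eqref{eq:BD}. We integrate in time and use \eqref{est:E}, together with
$F[\rho]\leq2E_\veps[\rho,z]+2E_\veps[\rho,u]$ and $E_\veps[\rho,z]\leq2E_\veps[\rho,u]+2F[\rho]$. Since
$\rho^{\g-2}|\nabla r|^2=4\veps^{-2}P'(\rho)|\nabla\sqrt\rho|^2$, this gives \eqref{est:F}.
\end{proof}

\end{document}
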